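\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\inv}{^{-1}}
\newcommand{\tp}[1]{\langle #1\rangle}

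\begin{document}

\title[Alternative Geometries]{Alternative Geometries:
Moufang loops, frames and the octonionic line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertram and Kinyon asked for the geometric object corresponding to an
\emph{alternative pair}. They expected a family of Moufang loops $U_{ab}$ indexed by
pairs of points. We show that for the octonions no such family can be continuous,
whatever axioms it is asked to satisfy: the sphere $S^n$ carries a continuous unital
quintary product only for $n=1,2,4$. We then solve the problem by letting the loops
depend on a \emph{frame}. Every alternative pair over a commutative ring has a framed
geometry of Moufang loops, and the tangent functor is an equivalence between
pointed simply connected regular alternative geometries and alternative pairs.
\end{abstract}

\maketitle

\section*{Introduction}

Is there a geometry that stands to the octonions as the Grassmannians stand to matrix
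algebras? In \cite{BeKi10}, Bertram and Kinyon attach to an associative algebra or pair
a space $\cX$ with a quintary product $\Gamma(x,a,y,b,z)$. For fixed $(a,b)$, this
product turns the set $U_{ab}$ of points transversal to $a$ and to $b$ into a torsor,
and the multiplications of each torsor are automorphisms of the whole family. In topic
(4) of their last chapter they predict a similar object for alternative pairs, with
Moufang loops in the place of groups. In topic (5) they expect to find it in the octonion
plane. The present work settles this problem. The prediction fails as it stands, and it
becomes true once one more variable is introduced.

\subsection{An obstruction}

The axioms of \cite{BeKi10} cannot simply be copied. Equip a Moufang loop with the
product $(xyz)=(xy\inv)z$, and suppose that right multiplication by $u$ is an
automorphism of this product. Taking $y=1$ gives $(xz)u=x(zu)$. Thus the requirement
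that multiplications be automorphisms already forces the loops to be groups.

One might hope to escape by weakening the axioms. The following result excludes this.
Recall that the projective lines over the four real division algebras
$\bR,\mathbb{C},\mathbb{H},\bO$ are $S^1,S^2,S^4,S^8$, and that
$U_{ab}=S^n\setminus\{a,b\}$.

\begin{thmA}
The sets $S^n\setminus\{a,b\}$, $a\neq b$, admit products $\Gamma(x,a,y,b,z)$ with unit
$y$, continuous in all five variables, if and only if $n\in\{1,2,4\}$.
\end{thmA}

No identity is assumed beyond the two unit laws. For $n=8$ each single $U_{ab}$ is
homeomorphic to the Moufang loop $\bO^\times$, but these loops cannot be assembled into a
family. The proof rests on the absence of maps of Hopf invariant one in the \emph{next}
dimension, $16$. The same conclusion holds for the octonion plane
(Corollary \ref{plane}).

\subsection{Frames}

In a Grassmannian, $\Gamma(x,a,y,b,z)$ is the image of the subspace $y$ under a linear
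operator $M_{xabz}$. The points of the octonionic line are $8$-dimensional real subspaces
of $\bO^2$, and $M_{xabz}(y)$ is in general not one of them. However, for a nonzero
\emph{vector} $\eta\in y$, the vector $M_{xabz}(\eta)$ lies in exactly one point.
We call $\eta$ a \emph{frame} over $y$ and put
\begin{equation}\label{first}
\Gamma(x,a,\eta,b,z):=\text{the point containing } M_{xabz}(\eta).
\end{equation}
This recipe works in complete generality.

\begin{thmB}
For every alternative pair $A$ over a commutative ring there is a framed geometry with
tangent pair $A$ in which \eqref{first} makes $U_{ab}$ a Moufang loop, for each frame
$\eta$ over a point of $U_{ab}$. The loops $U_{ab}$ and $U_{ba}$ are opposite. Their
left and right multiplications and their inversions extend to automorphisms of the whole
geometry.
\end{thmB}

The automorphisms move the frames, which is why the loops need not be groups.

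\subsection{Correspondence with alternative pairs}

Frames can be transported along chains of transversal points, and transport around a
closed chain has holonomy. The rules governing this holonomy give an axiomatic definition
of \emph{alternative geometries} (Chapter 3), for which the three theorems of Lie hold.

\begin{thmC}
Over any commutative ring $\bK$, the tangent functor is an equivalence from the category
of pointed, simply connected, regular alternative geometries to the category of
alternative pairs.
\end{thmC}

Regularity means that the geometry can be extended to $\bK[t]/(t^3)$. It is automatic in
finite dimension over an infinite field. In that case the frames can be forgotten exactly
when the pair is associative (Proposition \ref{assoc}). Theorem C is the alternative
counterpart of the equivalence conjectured at the end of Chapter 3 of \cite{BeKi10}.
Our geometries are pair geometries with a partially defined product, and we make no claim
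about the lattice-theoretic form of that conjecture.

\subsection{Related work}

Our algebraic input is Loos' theorem that alternative pairs are Peirce spaces of Jordan
pairs (\cite[\S 8]{Lo75}, see the Appendix). Its relevance for geometries of Moufang type
is pointed out in \cite{Be24}. Spaces of Peirce subspaces appear in \cite{Ka01}, and for
division algebras our set of points is a spread in the sense of Andr\'e \cite{An54}.
Ternary products in Moufang planes are studied in \cite{BeKi14}, and planes over
alternative rings in \cite{Fa96}. The model for Theorem C is Bertram's theory of Jordan
geometries \cite{Be02,Be14}. The element $q(x,a)$ used below comes from the basic relation
in the elementary group of a Jordan pair \cite{Lo95}. For fibrewise multiplications on
sphere bundles in general, see \cite{CC93}.

\begin{notation}
The ring $\bK$ is commutative and unital, and otherwise arbitrary. If a module is the direct
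sum of $x$ and $a$, then $P^a_x$ is the projector with image $x$ and kernel $a$. From
\cite{BeKi10} we take the operators
\[
M_{xabz}=P^a_x-P^z_b=P^a_x+P^b_z-1,\qquad R_{aybz}=1-P^z_bP^a_y ,
\]
which we regard as linear maps and not as projective classes. Every statement about pairs
has a \emph{mirror image}, obtained by exchanging $+$ and $-$. We use mirror images without
further comment.
\end{notation}

\section{The octonionic line}

\subsection{Spherical fibrations}

Let $SG_m$ be the monoid of self-maps of $S^{m-1}$ of degree one, and let $SG$ be its stable
limit. Oriented $S^{m-1}$-fibrations are classified by $BSG_m$. Their stable classes form
an abelian group, on which the total Stiefel--Whitney class $w$ is multiplicative
(see \cite{MM79}). An $S^{m-1}$-fibration has $w_i=0$ for $i>m$.

For $i>0$, the $i$-th homotopy group of the submonoid of based maps in $SG_m$ is
$\pi_{i+m-1}(S^{m-1})$. It maps to $\pi_i(SG)=\pi_i^s$ by suspension. We use the
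following results.
\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item (Adams \cite{Ad60}.) If $S^{n-1}$ is an $H$-space, then $n\in\{1,2,4,8\}$. The operation
$Sq^{16}$ vanishes in every complex $S^N\cup e^{N+16}$. Hence every spherical fibration over
$S^{16}$ has $w_{16}=0$.
\item (Toda \cite[Lemma 5.14, Theorem 10.3]{To62}.) The group $\pi^s_{14}\cong(\bZ/2)^2$ is
generated by $\sigma^2$ and $\kappa$. The $2$-component of $\pi_{21}(S^7)$ is generated by
$\sigma'\sigma_{14}$ and $\kappa_7$, whose stable classes are $2\sigma^2=0$ and $\kappa$.
The class $\kappa$ is represented by an element of order $2$ of $\pi_{28}(S^{14})$.
\end{enumerate}

Let $P=S^7\cup_2e^8$. Denote by $\delta\in H^8(P;\bZ/2)$ and $\iota\in H^8(S^8;\bZ/2)$ the
nonzero classes.

\begin{lemma}\label{nofib}
There is no $S^7$-fibration $E$ over $P\times S^8$ that is trivial over $S^7\times\{*\}$ and
satisfies $w(E)=1+\delta+\iota$.
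\end{lemma}

\begin{proof}
Assume that $E$ exists. The stable class $E-\pr_1^*(E|_P)-\pr_2^*(E|_{S^8})$ is trivial on
$P\vee S^8$. It is therefore the pullback of a stable class $\Theta$ on
\[
N:=P\wedge S^8=S^{15}\cup_2e^{16}.
\]
Since $(1+\delta+\iota)(1+\delta)\inv(1+\iota)\inv=1+\delta\iota$, we have
$w_{16}(\Theta)\neq0$.

We first show that $\Theta|_{S^{15}}\in\{0,\kappa\}$. Over $S^7\times S^8$, the
$S^7$-fibrations $E$ and $\pr_2^*(E|_{S^8})$ agree on $S^7\vee S^8$. So they differ on the top
cell by an element $\gamma\in\pi_{15}(BSG_8)=\pi_{14}(SG_8)$. The stable class of $\gamma$
and the class $\Theta|_{S^{15}}$ have the same pullback to $S^7\times S^8$. They are equal,
because the top cell of $S^7\times S^8$ splits off after suspension.

Octonion multiplication defines a section $S^7\to SO(8)$ of the evaluation map $SG_8\to S^7$.
Therefore
\[
\pi_{14}(SG_8)\cong\pi_{21}(S^7)\oplus\pi_{14}(S^7).
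\]
The second summand maps to $\pi^s_{14}$ through $\pi_{14}(SO)=0$. By (B), the first maps into
$\{0,\kappa\}$, as claimed.

By (B) again, $\Theta|_{S^{15}}$ is represented by an element of $\pi_{15}(BSG_{15})$ of order
at most $2$. This element extends to an $S^{14}$-fibration $\Theta_1$ over $N$, and
$w_{16}(\Theta_1)=0$. The stable class $\Theta-\Theta_1$ is trivial on $S^{15}$, so it is
pulled back from $N/S^{15}=S^{16}$. By (A) its class $w_{16}$ vanishes. Hence
$w_{16}(\Theta)=0$, a contradiction.
\end{proof}

\subsection{Continuous product maps}

Here is Theorem A in precise form.

\begin{theorem}\label{sphere}
Let $n\geq1$, and let $D$ be the set of $(x,a,y,b,z)\in(S^n)^5$ with $a\ne b$ and
$x,y,z\notin\{a,b\}$. A continuous map $\Gamma:D\to S^n$ satisfying
\[
\Gamma(x,a,y,b,z)\notin\{a,b\},\qquad \Gamma(x,a,y,b,y)=x,\qquad \Gamma(y,a,y,b,z)=z
\]
exists if and only if $n\in\{1,2,4\}$.
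\end{theorem}

\begin{proof}
For $n=1,2,4$, take the product map of \cite{BeKi10} on the projective line over
$\bR$, $\mathbb{C}$, $\mathbb{H}$.

Conversely, let $\Gamma$ be given. Take $b=-a$, let $x,y,z$ lie on the equator
$S_a:=S^n\cap a^\perp$, and retract $S^n\setminus\{\pm a\}$ onto $S_a$. We obtain a
multiplication $\mu_{a,y}$ on $S_a$ with unit $y$, depending continuously on the unit tangent
vector $(a,y)$. By (A), only the case $n=8$ remains to be excluded.

Let $D^8\to S^8$ collapse the boundary to a point $*$. Lift this map to the unit tangent
bundle. On the boundary the lift is a map $S^7\to S_*$ of degree $\pm\chi(S^8)=\pm2$. We thus
get a map $m\mapsto(p(m),y(m))$ from $P$ to the unit tangent bundle, where
$p:P\to S^8$ collapses $S^7$ to $*$. In particular $p^*\iota=\delta$.

Write $P\times S^8=Y_+\cup Y_-$, where $Y_\pm$ is the set of $(m,v)$ such that $v$ lies in the
closed hemisphere centred at $\pm p(m)$. Over each of $Y_\pm$ take the bundle with fibre
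$S_{p(m)}$ at $(m,v)$. Over a point $(m,x)\in Y_+\cap Y_-$, glue the two fibres by
\[
z\mapsto\mu_{p(m),y(m)}(x,z).
\]
This map is homotopic to the identity, as one sees by moving $x$ to $y(m)$. So the gluing
defines an $S^7$-fibration $E$ over $P\times S^8$.

On the graph of $p$, which lies in $Y_+$, the fibration $E$ is the pullback of the unit
tangent bundle of $S^8$. Hence $w(E)$ restricts to $1$ on this graph, and $E$ is trivial on its
subset $S^7\times\{*\}$. On $\{m\}\times S^8$, the Euler number of $E$ is, up to sign, the degree
of $x\mapsto\mu(x,y(m))=x$. It is therefore odd.

The only nonzero reduced cohomology groups of $P\times S^8$ in degrees at most $8$ are
$H^7=H^7(P)$ and $H^8=\langle\delta,\iota\rangle$. Restriction to the graph is injective on
$H^7$, and it sends both $\delta$ and $\iota$ to $\delta$. It follows that
$w(E)=1+\delta+\iota$, contrary to Lemma \ref{nofib}.
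\end{proof}

\begin{corollary}\label{plane}
For distinct lines $a,b$ of the octonion projective plane, let $U_{ab}$ be the complement of
$a\cup b$. There is no family of products $\Gamma(x,a,y,b,z)$ on the sets $U_{ab}$ that has
$y$ as unit and is continuous in all five variables.
\end{corollary}

\begin{proof}
Fix a point $o$ and a line $l\cong S^8$ not through $o$. Restrict $a,b$ to the lines through
$o$ and $x,y,z$ to $l$, and project the value of $\Gamma$ from $o$ onto $l$. The result
contradicts Theorem \ref{sphere}.
\end{proof}

\section{Framed Grassmannians}

\subsection{Complete idempotents}

Let $V=(V^+,V^-)$ be a Jordan pair over $\bK$. The following facts can be found in
\cite[\S\S1--5]{Lo75}. Write $D(x,y)z=\{xyz\}=Q(x,z)y$ and
\[
B(x,y)=1-D(x,y)+Q(x)Q(y).
\]
The operator $B(x,y)$ is invertible if and only if its image contains $2x-Q(x)y$. In that case
$\bfB(x,y):=(B(x,y),B(y,x)\inv)$ is an automorphism of $V$. We need the identities
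\begin{align}
D(x,y)D(z,y)&=Q(x,z)Q(y)+D(x,Q(y)z),\label{J1}\\
D(x,y)D(x,z)&=D(Q(x)y,z)+Q(x)Q(y,z),\label{J2}\\
D(\{xyz\},y)&=D(z,Q(y)x)+D(x,Q(y)z),\label{J3}\\
D(y,\{xyz\})&=D(Q(y)x,z)+D(Q(y)z,x),\label{J4}\\
Q(\{axy\},y)&=Q(y)D(x,a)+D(a,x)Q(y).\label{J5}
\end{align}

An idempotent $e=(e^+,e^-)$ is \emph{complete} if its Peirce space $V_0$ is zero. Then
$V^\pm=J^\pm\oplus A^\pm$, where
\[
J^\pm=V_2^\pm=Q(e^\pm)V^\mp,\qquad A^\pm=V_1^\pm=\Ker Q(e^\mp).
\]
The operator $D(e^\pm,e^\mp)$ is $2$ on $J^\pm$ and $1$ on $A^\pm$. The \emph{Peirce rules} are
\[
Q(V_i)V_j\subset V_{2i-j},\qquad \{V_iV_jV_k\}\subset V_{i-j+k},
\]
with $V_n=0$ for $n\neq1,2$.

The space $J^+$ is a Jordan algebra with unit $1=e^+$ and $U_k=Q(k)Q(e^-)$. An element $k$ is
invertible if and only if $U_k$ is surjective. The map $k\mapsto\bar k:=Q(e^-)k$ is an
isomorphism onto $J^-$. For $k\in J^+$, $x,z\in A^+$ and $a\in A^-$, put
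\[
\ell(k)x:=\{k\,e^-x\}\in A^+,\qquad x*a:=\{x\,a\,e^+\}\in J^+,\qquad
\tp{xaz}:=\ell(x*a)z .
\]
By Loos' theorem (see the Appendix), $A=(A^+,A^-)$ with these triple products is an
alternative pair, and $\tp{xax}=Q(x)a$.

\begin{lemma}\label{peirce}
Let $k,m\in J^+$, $x\in A^+$ and $a\in A^-$.
\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item On $A^+$ we have $D(k,\bar m)=\ell(k)\ell(m)$ and $\ell(U_km)=\ell(k)\ell(m)\ell(k)$.
If $k$ is invertible, then $\ell(k\inv)=\ell(k)\inv$.
\item $D(\ell(k)x,e^-)=D(x,\bar k)$ and $D(e^-,\ell(k)x)=D(\bar k,x)$.
\item $\overline{x*a}=a*x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Restrict \eqref{J1} with $(x,y,z)=(k,e^-,m)$ and \eqref{J2} with $(x,y,z)=(k,\bar m,e^-)$ to
$A^+$. The terms containing two $Q$'s vanish by the Peirce rules. The last claim follows
from $\ell(1)=1$, the surjectivity of $U_k$, and $U_kk\inv=k$.

(ii) Use \eqref{J3} and \eqref{J4} with $y=e^-$, noting that $Q(e^-)A^+=0$.

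(iii) Apply \eqref{J5} with $y=e^-$ to $e^+$. This gives $2(a*x)=\overline{x*a}+a*x$.
\end{proof}

For $x\in A^+$, the Peirce rules give $B(-x,e^-)=1+D(x,e^-)$ and $B(e^-,-x)=1+D(e^-,x)$, and
both $D$-operators have square zero. So $\tau_x:=\bfB(-x,e^-)$ is an automorphism. The mirror
image defines $\tau_a$ for $a\in A^-$. For $k\in J^+$ and $w\in A^+$ we have
\begin{equation}\label{tau}
\tau_x(k+w)=k+w+\ell(k)x,\qquad \tau_a(k+w)=k+w-w*a .
\end{equation}
Thus $x\mapsto\tau_x$ is an action of the additive group $A^+$, and $\tau_x(e)=(e^++x,e^-)$.

\subsection{Frames and points}

A \emph{frame} is a component of a complete idempotent. We write $\xi\top\alpha$ if the frames
$\xi$ and $\alpha$ are the two components of one complete idempotent. This makes the set of
frames a bipartite graph $\cF=\cF^+\sqcup\cF^-$.

The \emph{point} under $\xi\in\cF^\pm$ is the submodule $[\xi]:=Q(\xi)V^\mp$ of $V^\pm$. Two
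points are \emph{transversal}, written $x\top a$, if they lie under adjacent frames. We obtain
a bipartite graph $\cX=\cX^+\sqcup\cX^-$, and we put
\[
U_b:=\{x\mid x\top b\},\qquad U_{ab}:=U_a\cap U_b .
\]
From now on $(\eta,\beta)=(e^+,e^-)$ is an arbitrary edge of $\cF$, with $y=[\eta]$ and
$b=[\beta]$.

\begin{lemma}\label{frames}
\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item The frames over $y$ are the invertible elements $k$ of $J^+$. Each of them satisfies
$\Ker Q(k)=A^-$ and is adjacent to exactly one frame over $b$, namely $\overline{k\inv}$.
\item The frames adjacent to $\beta$ are the elements of $e^++A^+$, and $x\mapsto[e^++x]$ is a
bijection $A^+\to U_b$.
\item For $k\in J^+$ and $w\in A^+$, the vector $k+w$ is a frame over a point of $U_b$ if and
only if $k$ is invertible. That point has the coordinate $\ell(k)\inv w$.
\end{enumerate}
\end{lemma}

\begin{proof}
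(i) If $[\xi]=J^+$, then $\xi\in J^+$ and $U_\xi J^+=Q(\xi)V^-=J^+$. So $\xi$ is invertible.

Conversely, let $k$ be invertible. Then $Q(k)$ kills $A^-$ and maps $J^-$ bijectively onto
$J^+$. The element $\overline{k\inv}$ is the only one in $J^-$ that forms an idempotent with
$k$. For this idempotent we have $V_2=J$ and $V_1\oplus V_0=A$. By Lemma \ref{peirce}(i) its
$D$-operators are the identity on $A$, so $V_0=0$.

(ii) If $\xi\top e^-$, then $Q(e^-)\xi=e^-$, and hence $\xi\in e^++A^+$. Conversely,
$(e^++x,e^-)=\tau_x(e)$ is a complete idempotent. By (i), applied to any edge over $(x,b)$,
each $x\in U_b$ lies under exactly one neighbour of $\beta$.

(iii) By (i) and (ii), the frames in question are the vectors $\tau_x(k)=k+\ell(k)x$ with $k$
invertible.
\end{proof}

The lemma has the following consequences.

\emph{The map $\cF\to\cX$ is a covering of graphs.} For $x\top b$ we write $x_\beta$ for the
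neighbour of $\beta$ over $x$. A frame can thus be \emph{transported} along any path of
$\cX$.

\emph{Each $U_b$ is an affine space.} We identify $U_b$ with $A^+$ and $U_y$ with $A^-$, so
that $y$ and $b$ become the origins. Replacing $\eta$ by $k$ replaces $e^++x$ by
$k+\ell(k)x$. Hence the affine structure does not depend on the frame. By
Lemma \ref{peirce}(ii), the automorphism $\tau_x$ depends only on $b$ and on the translation
$x-y$ of $U_b$.

\emph{Points of $\cX^-$ define submodules of $V^+$.} The kernel of $Q(\alpha)$ depends only on
$a=[\alpha]$, and it is a complement of every $x\top a$. We denote this kernel by $a$ when it
occurs in a projector on $V^+$. For $x\in A^+$ and $a\in A^-$, formula \eqref{tau} gives
\begin{equation}\label{proj}
P^b_x(k+w)=k+\ell(k)x,\qquad P^a_y(k+w)=k+w*a .
\end{equation}
In particular, transport is linear:
\begin{equation}\label{transport}
x_\beta=P^b_x(\xi)\qquad\text{for every frame }\xi\top\beta .
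\end{equation}

Suppose that $x\in U_b$ and $a\in U_y$ are transversal. Let $\eta^+$ be the result of
transporting $\eta$ along the \emph{quadrilateral} $y,b,x,a,y$. Let $\eta^-$ be the result of
transporting it along $y,a,x,b,y$.

\begin{lemma}\label{holonomy}
Let $x\in A^+$, $a\in A^-$ and $j:=1+x*a$. Then $x\top a$ if and only if $j$ is invertible.
In that case $\eta^+=j$ and $\eta^-=j\inv$.
\end{lemma}

\begin{proof}
The automorphism $\tau_a\inv$ sends $a$ to $b$ and $e^++x$ to $j+x$. So the first claim follows
from Lemma \ref{frames}(iii). By \eqref{transport} and \eqref{proj},
$\eta^+=P^a_y(e^++x)=j$.

Along the other path we first reach $e^-+a$. By the mirror image of the same computation, we
arrive over $b$ at $e^-+a*x=\bar j$. Its neighbour over $y$ is $j\inv$.
\end{proof}

\subsection{The product map}

\begin{definition}
For $a,b\in U_y$ and $x,z\in U_b$, put
\[
\Gamma(x,a,\eta,b,z):=\bigl[R_{aybz}(x_\beta)\bigr]\in U_b .
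\]
\end{definition}

This makes sense because $R_{aybz}$ preserves the coset $e^++A^+$. For given $x$ and $a$,
define linear maps of $A^+$ by
\begin{equation}\label{lambda}
\lambda(p):=p+\tp{xap},\qquad \rho(p):=p+\tp{pax}.
\end{equation}
Let $\lambda^*(c)=c+\tp{axc}$ and $\rho^*(c)=c+\tp{cxa}$ be their mirror images on $A^-$.
Note that $\lambda=\ell(j)$ and $\lambda^*=\ell(\bar j)$.

\begin{theorem}\label{loops}
Let $a\in U_y$.
\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item \emph{(Affine picture)} For $x,z\in A^+$ and every frame $k$ over $y$,
\[
\Gamma(x,a,k,b,z)=x+z+\ell(k)\inv\tp{\ell(k)x,a,z}.
\]
In particular, $\Gamma(x,a,\eta,b,z)=x+z+\tp{xaz}$.
\item \emph{(Moufang loops)} A point $x\in U_b$ belongs to $U_{ab}$ if and only if $\lambda$ is
bijective. With $xz:=\Gamma(x,a,\eta,b,z)$, the set $U_{ab}$ is a Moufang loop with unit $y$.
\item \emph{(Change of unit)} For $x,u,z\in U_{ab}$ we have
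$\Gamma(x,a,u_\beta,b,z)=(xu\inv)z$.
\item \emph{(Symmetry)} For $x,z\in U_{ab}$,
\[
\Gamma(x,a,\eta,b,z)=[M_{xabz}\,\eta]=\Gamma(z,b,\eta,a,x).
\]
The point $\Gamma(x,a,\eta,b,x)$ depends on $\eta$ only through $y$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{proj},
\[
R_{aybz}(k+w)=k+w+\ell(k+w*a)z .
\]
Put $w=\ell(k)x$ and apply Lemma \ref{frames}(iii).

(ii) Let $H$ be the alternative algebra obtained by adjoining a unit to $A^+$ with product
$\tp{xaz}$. By (i), the map $x\mapsto1+x$ carries our product to the product of $H$. The
invertible elements of $1+A^+$ form a Moufang loop. So it suffices to prove that three
conditions are equivalent: $j$ is invertible in $J^+$; $\lambda$ is bijective; $1+x$ is
invertible in $H$.

If $j$ is invertible, then $\lambda=\ell(j)$ is bijective.

If $\lambda$ is bijective, then $1+x$ has the right inverse $h=1-\lambda\inv x$. The flexible
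law gives $(1+x)\bigl(h(1+x)-1\bigr)=0$. Since $\lambda$ is injective, $h(1+x)=1$.

Finally, let $1+x$ be invertible. Then $\lambda$ and $\rho$ are bijective. By \eqref{QQ}, the
operator $B(x,-a)$ equals $\lambda\rho$ on $A^+$. Its image therefore contains $2x+Q(x)a$, and
$\bfB(x,-a)$ is an automorphism. By the Peirce rules, this automorphism preserves $J^+$ and sends
$e^+$ to $j$. So $j$ is a frame over $y$, and it is invertible by Lemma \ref{frames}(i).

(iii) We have $R_{aubz}R_{aybu}=R_{aybz}$. Indeed, both sides are the identity on $a$, and both
agree with $P^b_z$ on the complement $y$. Applying this to $x_\beta$ gives
$\Gamma(xu,a,u_\beta,b,z)=xz$. Now replace $x$ by $xu\inv$.

(iv) The vector $P^a_x\eta$ is the frame reached from $\eta$ along $y,a,x$. It is also reached
from $\eta^-$ along $y,b,x$. By Lemma \ref{holonomy} it equals $j\inv+\ell(j)\inv x$. Since
$P^z_b\eta=-z$, we get
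\[
M_{xabz}\,\eta=j\inv+\ell(j)\inv x+z .
\]
This is a frame over the point $x+\ell(j)z=xz$. The second equality of (iv) follows from
$M_{xabz}=M_{zbax}$.

Let $s$ be the automorphism of $V$ that is $1$ on $J^\pm$ and $-1$ on $A^\pm$. By \eqref{proj},
\begin{equation}\label{inversion}
M_{yaby}=s\,\tau_a\inv\quad\text{on }V^+ .
\end{equation}
The same computation at an edge over $(x,b)$ shows that $M_{xabx}$ is a component of an
automorphism of $V$. Hence $[M_{xabx}\eta]=M_{xabx}(y)$, which does not depend on $\eta$.
\end{proof}

\subsection{Interaction of the loops}

All our constructions are natural, so automorphisms of $V$ preserve frames, points, affine
structures, translations and $\Gamma$. For $x\top a$, put
\begin{equation}\label{q}
x^a:=\lambda\inv x,\qquad a^x:=(\lambda^*)\inv a,\qquad
q(x,a):=\tau_{a^x}\inv\,\tau_x\inv\,\tau_a\,\tau_{x^a}.
\end{equation}

\begin{theorem}\label{interaction}
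Let $x\in U_{ab}$.
\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item There is an automorphism $d$ with $d(\eta^+)=\eta^-$ that acts on $U_b$ by $\lambda$ and
on $U_y$ by $(\lambda^*)\inv$.
\item We have $\tau_a(x^a)=x$. The automorphism $q(x,a)$ fixes $y$ and $b$, and it acts on $U_b$
by $\rho\lambda$.
\item The left and right multiplications of the loop $U_{ab}$ extend to automorphisms fixing
$a$ and $b$. Its inversion extends to an automorphism exchanging $a$ and $b$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The operator $B(e^+-j,e^-)$ is $U_j$ on $J^+$ and $\ell(j)$ on $A^+$. So
$h:=\bfB(e^+-j,e^-)$ is an automorphism. It preserves the Peirce spaces, and by
Lemma \ref{peirce}(i) it acts on $A^-\subset V^-$ by $\ell(\bar j)\inv$. Since $h(e^+)=j^2$,
Lemma \ref{frames}(i) gives $h(e^-)=\bar j^{-2}$. Therefore
\[
h(e^++p)=j^2+\ell(j)p,\qquad h(e^-+c)=\bar j^{-2}+\ell(\bar j)\inv c .
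\]
By Lemma \ref{frames}(iii), $h$ acts on $U_b$ by $\lambda\inv$ and on $U_y$ by $\lambda^*$.
Moreover $h(j\inv)=j$. Take $d=h\inv$.

(ii) The frame $\tau_a\inv(e^++x)=j+x$ lies over $x^a$. Hence $\tau_a(x^a)=x$, and likewise
$\tau_x(a^x)=a$. So both $\tau_a\tau_{x^a}$ and $\tau_x\tau_{a^x}$ send $(y,b)$ to $(x,a)$. Thus
$r:=q(x,a)\inv$ fixes $y$ and $b$, and it preserves $J^+$ and $A^+$.

We evaluate the equation $\tau_a\tau_{x^a}r=\tau_x\tau_{a^x}$ by means of \eqref{tau}. Since
$\tau_a\tau_{x^a}(j)=e^++x=\tau_x\tau_{a^x}(e^+)$, we have $r(e^+)=j$. For $w\in A^+$, comparison
of the two Peirce components gives
\[
(rw)*a=w*a^x,\qquad rw=w-\ell(w*a^x)x .
\]
Hence $rw=w-\tp{rw,a,x}$, that is, $\rho(rw)=w$. So $r(e^++p)=j+\rho\inv p$, and $r$ acts on
$U_b$ by $\lambda\inv\rho\inv$.

(iii) The automorphism $\tau_xd$ acts on $U_b$ by $z\mapsto x+\lambda z=xz$. It fixes $b$, and it
sends $a$ to $\tau_x(a^x)=a$. By Theorem \ref{loops}(iv), right multiplications of $U_{ab}$ are
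left multiplications of $U_{ba}$.

The automorphism $s\tau_a\inv$ exchanges $a$ and $b$. By \eqref{inversion} and
Theorem \ref{loops}(iii),(iv), it sends $u\in U_{ab}$ to $\Gamma(y,a,u_\beta,b,y)=u\inv$.
\end{proof}

By Loos' theorem, every alternative pair occurs as $A$ for some $(V,e)$. Thus Theorems
\ref{loops} and \ref{interaction} prove Theorem B.

\begin{example}
Let $V=(\Hom(E,W),\Hom(W,E))$. A split injection $\xi:E\to W$ is a frame, and
$[\xi]=\Hom(E,\xi E)$. For such frames, Theorem \ref{loops}(iv) is the middle multiplication
formula of \cite[\S1.4]{BeKi10}, and we recover the Grassmannian torsors.
\end{example}

\begin{example}
For the real octonions, the standard imbedding has $V^+=\bO\oplus\bO$, with $\ell(k)$ the left
multiplication by $k$. The points are the subspaces $\{(k,kx)\mid k\in\bO\}$ and $0\oplus\bO$.
Every nonzero vector is a frame, and $\cF^+\to\cX^+=S^8$ is the Hopf fibration up to homotopy.
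Theorem A says that no other choice of products could make the frames superfluous without
giving up continuity.
\end{example}

\section{Alternative geometries}

\subsection{Axiomatics}

\begin{definition}
An \emph{alternative geometry} over $\bK$ is a covering $\cF\to\cX$ of bipartite graphs without
isolated vertices. We keep the notation $\top$, $U_b$, $U_{ab}$, $x_\beta$ and $\eta^\pm$ of
Chapter 2. The covering is equipped with the following data:
\begin{itemize}[leftmargin=*]
\item an affine structure over $\bK$ on each $U_b$;
\item for each frame $\eta$ over $y$ and all $a,b\in U_y$, a product $\Gamma(x,a,\eta,b,z)$ on
$U_b$;
\item for each frame $\beta$ over $b$, an action $\tau^\beta$ of the translation group of $U_b$
on $\cF$ and on $\cX$.
\end{itemize}
A \emph{homomorphism} is a pair of graph maps that respects signs, commutes with the
projections, is affine on each $U_b$, and preserves $\Gamma$ and $\tau$.

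The following axioms are required at every edge $(\eta,\beta)$ over $(y,b)$, in both
orientations.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item \emph{Affine property.} The point $\Gamma(x,a,\eta,b,z)$ is affine in each of $x,a,z$. It
equals $z$ if $x=y$, it equals $x$ if $z=y$, and it equals $x-y+z$ if $a=b$.

Taking $y$ and $b$ as origins, we can therefore write
\[
\Gamma(x,a,\eta,b,z)=x+z+\tp{xaz}_\eta
\]
with a trilinear last term. Define $\lambda,\rho,\lambda^*,\rho^*$ as in \eqref{lambda}.
\item \emph{Moufang property.} Statements (ii) and (iii) of Theorem \ref{loops} hold.
\item \emph{Symmetry.} For $x,z\in U_{ab}$ we have
$\Gamma(x,a,\eta,b,z)=\Gamma(z,b,\eta,a,x)$, and $\Gamma(x,a,\eta,b,x)$ depends on $\eta$ only
through $y$.
\item \emph{Translations.} The action $\tau^\beta$ is by automorphisms. It fixes $\beta$ and
induces the given translations on $U_b$. Its effect on $\cX$ depends only on $b$.

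We write $\tau_x=\tau^\beta_{x-y}$ and $\tau_a=\tau^\eta_{a-b}$, and we use the notation
\eqref{q}.
\item \emph{Quadrilaterals.} For $x\in U_{ab}$, statements (i) and (ii) of Theorem
\ref{interaction} hold, and for all $p,z\in U_b$ and $c\in U_y$,
\begin{equation}\label{change}
\tp{pcz}_{\eta^\pm}=\lambda^{\mp1}\tp{\lambda^{\pm1}p,c,z}_\eta .
\end{equation}
\end{enumerate}
\end{definition}

By Chapter 2, the framed Grassmannian of a Jordan pair is an alternative geometry. Here
\eqref{change} follows from Theorem \ref{loops}(i) and Lemma \ref{holonomy}. In any alternative
geometry, the proof of Theorem \ref{interaction}(iii) shows that left and right
multiplications extend to automorphisms.

\begin{definition}
A \emph{base point} is an edge $\omega=(\eta,\beta)$ of $\cF$ with $\eta\in\cF^+$. Its
\emph{tangent pair} is $(A^+,A^-)=(U_b,U_y)$, with the products $\tp{\cdots}_\eta$ and
$\tp{\cdots}_\beta$.

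A pointed geometry is \emph{regular} if $A\otimes\bK[t]/(t^3)$ is the tangent pair of an
alternative geometry over $\bK[t]/(t^3)$.

A geometry is \emph{simply connected} if $\cF$ is a tree and $\cX$ becomes simply connected
when a disc is attached along each quadrilateral.
\end{definition}

In a simply connected geometry, a frame is thus a reduced path in $\cX$ starting from the base
point. Homomorphisms that preserve base points induce homomorphisms of tangent pairs.

\subsection{From geometries to alternative pairs}

\begin{theorem}\label{LieI}
The tangent pair of a regular alternative geometry is an alternative pair. The same holds,
without assuming regularity, if $\bK$ is an infinite field and $A^\pm$ are finite dimensional.
\end{theorem}

\begin{proof}
Let $x\top a$. The automorphism $d$ of Axiom (5) gives
\[
\lambda\tp{pcz}_{\eta^+}=\tp{\lambda p,(\lambda^*)\inv c,\lambda z}_{\eta^-}.
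\]
Insert \eqref{change} on both sides and replace $c$ by $\lambda^*c$. This yields
\begin{equation}\label{I1}
\tp{\lambda p,\lambda^*c,z}=\lambda\tp{p,c,\lambda z}.
\end{equation}
If $p\top c$, then Axiom (3) gives $\tp{pcp}_{\eta^+}=\tp{pcp}_\eta$. By \eqref{change}, this
means
\begin{equation}\label{I2}
\tp{\lambda p,c,p}=\lambda\tp{pcp}.
\end{equation}
If $p\top c$ and $z\top c$, then expanding the law $p(pz)=(pp)z$ of the loop $U_{cb}$ gives
\begin{equation}\label{I3}
\tp{pc\tp{pcz}}=\tp{\tp{pcp}cz}.
\end{equation}

Now pass to $\bK[t]/(t^3)$, and substitute $ta$ for $a$ and $tc$ for $c$. All the required
transversality relations hold by Axiom (2), since the relevant operators are unipotent. We have
$\lambda=1+t\tp{xa\,\cdot}$ and $\lambda^*=1+t\tp{ax\,\cdot}$. The coefficients of $t^2$ in
\eqref{I1}, \eqref{I2} and \eqref{I3} are precisely (AP1), (AP2) and (AP3).

In finite dimension over an infinite field, make the same substitution with $t\in\bK$. The
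transversality relations hold for all but finitely many $t$, so we may again compare
coefficients.
\end{proof}

\subsection{From alternative pairs to geometries}

\begin{theorem}\label{LieIII}
Every alternative pair is the tangent pair of a simply connected regular alternative geometry.
\end{theorem}

\begin{proof}
By Loos' theorem and Chapter 2, the pair is the tangent pair of a framed Grassmannian
$\cF\to\cX$. The same is true of its extension to $\bK[t]/(t^3)$. So every geometry with this
tangent pair is regular.

Replace $\cF$ and $\cX$ by the connected components of the base point. Let $\widetilde\cF$ be
the universal covering tree of $\cX$; it also covers $\cF$. Let $\widetilde\cX$ be its quotient by
the normal subgroup of $\pi_1(\cX)$ generated by the quadrilaterals. Then
$\widetilde\cF\to\widetilde\cX$ is simply connected in our sense.

Each set $U_b$ lifts bijectively, so the affine structures and products can be pulled back.
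Quadrilaterals lift to quadrilaterals. Hence, for $a,b\in U_y$, the set $U_{ab}$ also lifts
bijectively. This gives Axioms (1)--(3) and \eqref{change}.

An automorphism of $\cF\to\cX$ has a unique lift to $\widetilde\cF$ once the image of one frame
is prescribed. The lift descends to $\widetilde\cX$, because automorphisms permute the
quadrilaterals. For a frame $\tilde\beta$ over $\beta$, let $\tau^{\tilde\beta}$ be the lift of
$\tau^\beta$ that fixes $\tilde\beta$. By uniqueness of lifts, this is a group action, and all
lifted automorphisms respect these actions. Its effect on $\widetilde\cX$ is the unique lift of
the effect of $\tau^\beta$ on $\cX$ that fixes the point under $\tilde\beta$. This proves
Axiom (4).

Finally, lift $d$ so that $\tilde\eta^+$ goes to $\tilde\eta^-$. Both frames lie over the same
point of $\widetilde\cX$, so the lift fixes this point. The remaining assertions of Axiom (5)
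concern the action on the sets $U_b$, $U_y$ and $U_a$, and they follow from the corresponding
assertions in $\cX$.
\end{proof}

\subsection{Functoriality}

\begin{theorem}\label{LieII}
Let $\cF\to\cX$ and $\cF'\to\cX'$ be pointed regular alternative geometries, and assume that the
first is simply connected. Then every homomorphism $\phi:A\to A'$ of their tangent pairs is
induced by a unique homomorphism of pointed geometries.
\end{theorem}

\begin{proof}
The free product $G=A^+*A^-$ of the two additive groups acts on the first geometry through the
$\tau_x$ and $\tau_a$. The group $A^+$ fixes $\beta$ and permutes its neighbours simply
transitively, and the same holds for $A^-$ and $\eta$. So the Bass--Serre tree of $G$ covers
$\cF$. As $\cF$ is a tree, $G$ acts simply transitively on its edges.

Define $G'$ in the same way, and let $\phi:G\to G'$ be the induced homomorphism. A homomorphism
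of geometries inducing $\phi$ must be given on edges by
\[
\Phi(g\omega)=\phi(g)\omega' .
\]
This proves uniqueness. The formula does define a graph map $\Phi:\cF\to\cF'$. It is affine on
neighbours and preserves $\Gamma$ and $\tau$ at $\omega$. By equivariance, it does so at every
edge. It remains to show that $\Phi$ descends to $\cX$. In other words, the composite
$\cF\to\cF'\to\cX'$ must be invariant under the deck group of $\cF\to\cX$.

\smallskip
\emph{Step 1: generators of the deck group.}
The deck group is generated by the transformations that carry the start of a lifted
quadrilateral to its end. Consider a lifted quadrilateral through $g_0\omega$, and let it lie over
$g_0(y,b,x,a)$. The corresponding transformation, or its inverse, sends
$g_0\tau_x\tau_{a^x}\omega$ to $g_0\tau_a\tau_{x^a}\omega$. So the deck group is generated by
transformations $\gamma$ satisfying
\[
\gamma(g\omega)=gq\omega,\qquad g\in G,\quad q=q(x,a).
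\]

\emph{Step 2: a formula for $\gamma$.}
By Axiom (5) and its mirror image, $q$ fixes $y$ and $b$, and it acts on $A^+$ by $\rho\lambda$
and on $A^-$ by $(\rho^*\lambda^*)\inv$. Let $\theta$ be the automorphism of $G$ induced by these
two linear maps. By Axiom (4), the elements $q\,\theta\inv(h)\,q\inv$ and $h$ act in the same way
on $\cX$, for every $h\in G$. Hence $gh\omega\mapsto gq\,\theta\inv(h)\omega$ is an automorphism of
the tree lying over the identity of $\cX$. It agrees with $\gamma$ on $g\omega$, and therefore
\begin{equation}\label{deck}
\gamma(gh\omega)=gq\,\theta\inv(h)\,\omega\qquad(h\in G).
\end{equation}

\emph{Step 3: invariance.}
By Theorem \ref{LieI}, both tangent pairs are alternative. The element $1+x$ is invertible in the
unital hull of the $a$-homotope of $A$. So $1+\phi x$ is invertible in that of the
$\phi a$-homotope of $A'$, and $\phi x\top\phi a$ by Axiom (2).

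Since $\phi$ intertwines $\lambda,\rho,\lambda^*,\rho^*$ with their counterparts in $A'$, we get
$\phi(q)=q(\phi x,\phi a)=:q'$ and $\phi\theta=\theta'\phi$. By \eqref{deck},
\[
\Phi\bigl(\gamma(gh\omega)\bigr)=\phi(g)\,q'\,\theta'^{-1}(\phi h)\,\omega' .
\]
By Axioms (4) and (5) in the second geometry, this edge lies over the same edge of $\cX'$ as
$\phi(g)\phi(h)\omega'=\Phi(gh\omega)$.
\end{proof}

Theorems \ref{LieI}, \ref{LieIII} and \ref{LieII} show that the tangent functor is well defined,
essentially surjective and fully faithful. This proves Theorem C. We close by locating the
associative case.

\begin{proposition}\label{assoc}
Consider a simply connected regular alternative geometry with tangent pair $A$. If $A$ is
associative, then $\Gamma(x,a,\eta,b,z)$ depends on $\eta$ only through $y$. The converse holds if
$A$ is finite dimensional over an infinite field.
\end{proposition}

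\begin{proof}
Let $A$ be associative, and realize it inside an associative algebra as in
\cite[Appendix B]{BeKi10}. Then $q(x,a)$ acts by
\[
p\mapsto(1+xa)p(1+ax),\qquad c\mapsto(1+ax)\inv c(1+xa)\inv .
\]
This is an automorphism of $A$. The element $gq\,\theta\inv(h)$ in \eqref{deck} acts on $\cX$ as
$ghq$. Hence the products at $\gamma(gh\omega)$ and at $gh\omega$ coincide. The transformations
$\gamma$ generate the deck group, which is transitive on the frames over each point.

Conversely, if the frames are irrelevant, then \eqref{change} gives
$\lambda\tp{pcz}=\tp{\lambda p,c,z}$ whenever $x\top a$. Scaling $a$, we get
$\tp{xa\tp{pcz}}=\tp{\tp{xap}cz}$ for all arguments. Together with (AP1), this is the
para-associative law.
\end{proof}

\section{Further topics}

\subsubsection*{(1) Degenerate arguments}
In a Grassmannian, $\Gamma$ extends to all quintuples and contains the lattice operations. We do
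not know how much of this survives for framed Grassmannians. Inner ideals of $V$ are natural
candidates for the additional points.

\subsubsection*{(2) The fundamental group}
The covering $\widetilde\cX\to\cX$ of Theorem \ref{LieIII} records relations between translations
that do not come from quadrilaterals. Its group should be a rank one analogue of $K_2$. It would
be interesting to compute it for octonion algebras over rings.

\subsubsection*{(3) Other obstructions}
Theorem A concerns spheres. Which other compact Jordan geometries carry a continuous unital
product map?

\section*{Appendix: Alternative pairs}

\begin{definition}
An \emph{alternative pair} over $\bK$ is a pair $(A^+,A^-)$ of modules with trilinear maps
$A^\pm\times A^\mp\times A^\pm\to A^\pm$ satisfying
\begin{align*}
\tp{uv\tp{xyz}}+\tp{xy\tp{uvz}}&=\tp{\tp{uvx}yz}+\tp{x\tp{vuy}z},\tag{AP1}\\
\tp{uv\tp{xyx}}&=\tp{\tp{uvx}yx},\tag{AP2}\\
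\tp{xy\tp{xyz}}&=\tp{\tp{xyx}yz}.\tag{AP3}
\end{align*}
\end{definition}

These identities are preserved by scalar extension. Associative pairs are alternative. An
alternative algebra gives an alternative pair with $\tp{xyz}^+=(xy)z$ and $\tp{xyz}^-=z(yx)$.

\subsubsection*{Homotopes}
For fixed $a\in A^-$, the product $\tp{xaz}$ on $A^+$ is right alternative by (AP2) and left
alternative by (AP3). This algebra is the \emph{$a$-homotope}. In a unital alternative algebra,
left and right multiplication by an invertible element are bijective, and the invertible
elements form a Moufang loop (see \cite{Sc66}).

Take $(u,v,x,y,z)=(p,a,x,a,x)$ in (AP1), and cancel the first term on each side by (AP2). With
$Q(x)a=\tp{xax}$, this gives
\begin{equation}\label{QQ}
Q(x)Q(a)p=\tp{xa\tp{pax}}.\tag{AP4}
\end{equation}

\subsubsection*{Loos' theorem \textup{(\cite[\S8]{Lo75})}}
\emph{Let $e$ be an idempotent of a Jordan pair $V$ with $V_0(e)=0$. Then $V_1(e)$, with the
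products
\[
\tp{xyz}=\bigl\{\{x\,y\,e^\pm\}\,e^\mp z\bigr\},
\]
is an alternative pair, and $\tp{xyx}=Q(x)y$. Every alternative pair is isomorphic to one of this
form, by means of its standard imbedding.}

\end{document}
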